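# Contributions of all twists to semi-inclusive $e^+e^-$ annihilation for hadrons of arbitrary spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the collinear expansion for $e^++e^-\to h+{\rm jet}+X$ to all orders in $1/Q$, with the hard part at tree level. One formula gives the gauge invariant operators of every twist, including multi-quark terms and gluon jets, for a hadron of any spin. We write out the complete hadronic tensor through twist 6, two orders beyond the existing results. We show that odd azimuthal harmonics receive only odd twists and even harmonics only even twists, and we identify an observable that starts at twist 5. For tree-level partonic final states we prove that the series converges throughout the physical region. Its sum reproduces the exact three-jet cross section.

## I. Introduction

Transverse momentum dependent (TMD) fragmentation functions are studied through azimuthal asymmetries and hadron polarizations. Many of these vanish at leading twist, and at energies of a few GeV the others can receive sizable power corrections. It is therefore useful to know the whole power series.

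The collinear expansion was developed for inclusive deep inelastic scattering [1] and extended to jet production in [2]. Wei, Chen, Song and Liang [3] applied it to $e^++e^-\to h+\bar q({\rm jet})+X$ and obtained the cross section through twist 3 for spin 0, 1/2 and 1. Two-hadron production at that order was treated in [4,5].

Yang, Chen and Liang [6] completed twist 4 for the same process and spins. They observed that, to this order, odd azimuthal harmonics receive only twist 3 and even ones only twists 2 and 4. Twist 4 is also the order reached for dihadron production [7] and in the recent study of inclusive annihilation [8]. For spin 3/2 the leading twist is known [9].

For related processes, the $1/Q$ terms of the TMD operator expansion are known at one loop [10]. Corrections of order $1/Q^2$ have been studied at tree level [11,12], and the quark current has been matched at one loop onto two- and three-parton operators of that order [13]. The kinematic corrections, which contain only twist-two operators, have been summed to all orders [14]. We know of no complete result beyond twist 4 for the process of [3].

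In this paper we obtain all twists for all spins. We keep the approximations of [3,6]: the quarks are massless, the jet is one on-shell parton, and the hard part has no loops. The key observation is that, with the light-cone axis along the jet, the jet enters the QCD field equations only as an integration constant of a constraint. The chain rule then gives the whole series.

Three known ideas are used. Tree graphs are generated by solutions of the classical field equations [15], as exploited for power corrections in [10,11] and for sub-eikonal corrections in [16]. Light-front fields split into dynamical and constrained components [17]. Repeated time derivatives generate an expansion in inverse energy, as in the Bjorken–Johnson–Low method and its light-front version [18].

Sec. II derives the all-twist formula and its convergence. Sec. III gives the hadronic tensor through twist 6. Sec. IV gives the observables and the comparison with known results, and Sec. V concludes.

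## II. The gauge invariant formalism at all twists

We use the center of mass frame with the $z$ axis opposite to the jet momentum $k'$. The electron lies in the $xz$ plane at polar angle $\theta$, and $a^\pm=(a^0\pm a^3)/\sqrt2$. Let $q$ be the boson momentum, $q^2=Q^2$, and let $P=p+p_X$ be the total momentum of $h$ and $X$. Since $k'$ has only a minus component, we have exactly

$$
P^+=q^+,\qquad \vec P_\perp=0,\qquad x\equiv\frac{2k'^0}{Q}=1-\frac{P^2}{Q^2}. \tag{2.1}
$$

The hadron has mass $M$, spin $S$, momentum fraction $z=p^+/q^+$, and transverse momentum $p_T$ at azimuth $\varphi$.

The vertices are $\gamma^\mu(c_V-c_A\gamma_5)$. We write $g_{R,L}=c_V\mp c_A$, $c_1=c_V^2+c_A^2$ and $c_3=2c_Vc_A$. For $Z$ exchange, $\chi=Q^4/\{[(Q^2-M_Z^2)^2+\Gamma_Z^2M_Z^2]\sin^42\theta_W\}$. For photon exchange, $\chi=1$, $c_A=0$ and $c_V$ is the charge.

Integration over the jet energy turns $(2\pi)^4\delta^4(q-k'-P)\,d^3k'/[(2\pi)^32k'^0]$ into $(\pi x/2)\,\delta(1-P^+/q^+)\,\delta^2(\vec P_\perp)\,d\Omega$. In the basis $\vec\epsilon_\pm=\mp(1,\pm i,0)/\sqrt2$, $\vec\epsilon_0=(0,0,1)$, the leptonic tensor is $Q^2\ell_{\lambda\lambda'}/2$, and

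$$
\frac{d\sigma}{d\Omega\,dz\,d^2p_T}=\frac{\alpha^2\chi N_c}{4Q^2}\,{\rm Tr}\,\Sigma,\qquad \Sigma=\sum_{\lambda\lambda'}\ell_{\lambda\lambda'}W_{\lambda\lambda'}, \tag{2.2}
$$

$$
\ell_{\lambda\lambda'}=\sum_{\kappa=\pm1}(c_1^e-\kappa c_3^e)\,d^1_{\lambda\kappa}(\theta)\,d^1_{\lambda'\kappa}(\theta),\qquad W_{\lambda\lambda'}=\sum_j\langle O^j_\lambda,O^j_{\lambda'}\rangle . \tag{2.3}
$$

Here $j$ labels the species and helicity of the jet. The bracket is a matrix in the hadron spin and includes the sum over the jet color:

$$
\langle O,O'\rangle_{mm'}=\frac1{2zN_c}\sum_X\delta\Big(1-\frac{P^+}{q^+}\Big)\delta^2(\vec P_\perp)\,\langle h_mX|O'|0\rangle\langle h_{m'}X|O|0\rangle^* . \tag{2.4}
$$

Writing the delta functions as an integral over $\xi^-$ and $\vec\xi_\perp$ gives a TMD correlator of the usual type [19]. Our task is to express, in terms of collinear fields, the operators defined by

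$$
\langle hX|O^j_\lambda|0\rangle=\frac{\sqrt x}{Q}\,\langle hX;k',j|\,\vec\epsilon_\lambda\cdot\vec J(0)\,|0\rangle . \tag{2.5}
$$

### A. Multiple parton scattering

Consider a tree graph joining the boson, the jet and any number of collinear partons. An internal line carries a minus momentum of order $Q$ exactly when it separates the boson from the jet. The hard lines therefore form one chain from the current to the jet. The chain may change between quark and gluon by emitting collinear quarks.

Each QCD vertex on the chain has two hard legs. The sum of all chains is thus the Born series for the field equations linearized about the collinear fields, starting from the plane wave of the jet. The amplitude is the matrix element of the linearized current. As in [3], the collinear fields obey the equations of motion inside matrix elements. Contact terms would join two collinear legs and are loop corrections to the hard part.

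The current is gauge invariant, so we may take $A^+=0$ for hard and collinear fields alike. We take the collinear fields to vanish at $\xi^-=+\infty$. They then stand for the gauge invariant combinations

$$
\mathcal L^\dagger\psi,\qquad -\int_{\xi^-}^\infty d\eta^-\,\mathcal L^\dagger F_{-\mu}\,\mathcal L ,
$$

where $\mathcal L$ is the gauge link along the jet, closed at infinity [20].

### B. The field equations

We collect the right-handed Weyl fields $q_R$ and $(q_L)^c$ of all flavors into one multiplet $\psi$, with color generators $T^A$. Then $J^\mu=\psi^\dagger G\sigma^\mu\psi$ with $G={\rm diag}(g_R,-g_L)$. We write

$$
\psi=\begin{pmatrix}2^{-1/4}\sqrt{q^+}\;u\\ 2^{-3/4}\,v/\sqrt{q^+}\end{pmatrix}.
$$

With $q^+=Q/\sqrt2$ this gives

$$
J^1+iJ^2=u^\dagger Gv,\quad J^1-iJ^2=v^\dagger Gu,\quad J^0+J^3=Q\,u^\dagger Gu,\quad J^0-J^3=\frac{v^\dagger Gv}{Q}. \tag{2.6}
$$

From $D_\mu=\partial_\mu-igA_\mu$ we form

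$$
\begin{aligned}
\hat y&=-i\partial_-/q^+, & \mathcal M&=-2iq^+D_+=\hat s+\mathcal B,\\
\Pi&=iD_1+D_2=\varpi+\mathcal A,\qquad & \bar\Pi&=iD_1-D_2=\bar\varpi+\bar{\mathcal A}.
\end{aligned} \tag{2.7}
$$

The field parts are $\mathcal A=g(A_1-iA_2)$, $\bar{\mathcal A}=g(A_1+iA_2)$ and $\mathcal B=-2gq^+A_+$. They act on $u,v$ from the left, on $u^\dagger,v^\dagger$ from the right with a minus sign, and on adjoint quantities by commutation.

On a field that creates momentum $l$, the derivatives $\hat y,\hat s,\varpi,\bar\varpi$ become $y=l^+/q^+$, $2q^+l^-$, $l^1-il^2$ and $l^1+il^2$. The inverse $\hat y^{-1}=-iq^+\int_{\xi^-}^\infty d\eta^-$ becomes $1/(y+i0)$. Each derivative acts only on the factor that follows it. We also define

$$
f=\hat y\mathcal A,\quad \bar f=\hat y\bar{\mathcal A},\quad e,\bar e=\tfrac12\big(\hat y\mathcal B\pm[\bar\Pi,\Pi]\big),\quad a\circ b=g^2T^A\,(aT^Ab).
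$$

The Yang–Mills equation is $[\mathcal P^\mu,[\mathcal P_\mu,\mathcal P_\nu]]=-g^2T^Aj^A_\nu$, with $\mathcal P=-iD$ and

$$
2\,\mathcal P^\mu\otimes\mathcal P_\mu=\mathcal M\otimes\hat y+\hat y\otimes\mathcal M-\Pi\otimes\bar\Pi-\bar\Pi\otimes\Pi .
$$

Its $\hat y$ component is $\hat y^2\mathcal B=\Pi\bar f+\bar\Pi f+2u^\dagger\circ u$. The Jacobi identity gives $\hat y[\bar\Pi,\Pi]=\bar\Pi f-\Pi\bar f$, and it reduces the $\Pi$ component to $\mathcal Mf-\Pi e=-v^\dagger\circ u$. Adding the Weyl equations, we obtain the constraints

$$
\begin{aligned}
&\hat yv=\bar\Pi u,\qquad \hat yv^\dagger=\Pi u^\dagger,\qquad \hat y\mathcal A=f,\qquad \hat y\bar{\mathcal A}=\bar f,\\
&\hat ye=\bar\Pi f+u^\dagger\circ u,\qquad \hat y\bar e=\Pi\bar f+u^\dagger\circ u,\qquad \hat y\mathcal B=e+\bar e,
\end{aligned} \tag{2.8}
$$

and the evolution equations

$$
\mathcal Mu=\Pi v,\quad \mathcal Mu^\dagger=\bar\Pi v^\dagger,\quad \mathcal Mf=\Pi e-v^\dagger\circ u,\quad \mathcal M\bar f=\bar\Pi\bar e-u^\dagger\circ v . \tag{2.9}
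$$

The constraints express all fields as finite polynomials in $\phi=(u,u^\dagger,f,\bar f)$, built with $\varpi$, $\bar\varpi$ and $\hat y^{-1}$. The quark equations imply

$$
\hat s(u^\dagger Gu)+\hat y(v^\dagger Gv)=\varpi(u^\dagger Gv)+\bar\varpi(v^\dagger Gu). \tag{2.10}
$$

At total momentum $q$ this is $J^0=0$. We can therefore use $\vec\epsilon_\lambda\cdot\vec J=\mathcal J_\lambda/\sqrt2$, with

$$
\mathcal J_+=-u^\dagger Gv,\qquad \mathcal J_0=\sqrt2\,Q\,u^\dagger Gu,\qquad \mathcal J_-=v^\dagger Gu . \tag{2.11}
$$

### C. The expansion to all orders

The plane wave of the jet depends only on $\xi^+$, and all its components $\phi$ vanish. It is an integration constant $c\,e^{ik'^-\xi^+}$ in one of the first four constraints:

| Jet | Constant added to | Size of the constant |
|---|---|---|
| quark or antiquark, helicity $-\frac12$ or $+\frac12$ | $v$ or $v^\dagger$ | $Q\sqrt{2x}$ |
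| gluon, helicity $-1$ or $+1$ | $\bar{\mathcal A}$ or $\mathcal A$ | $\sqrt2\,g\,T^A$ |

From now on $c$ is a unit anticommuting color and flavor vector for a fermion, and $c=T^A$ for a gluon. Let $\delta Y$ be the part of a quantity $Y$ that is linear in $c$, with the phase removed. Equation (2.5) becomes

$$
O^j_\lambda=N_j\,\delta\mathcal J_\lambda,\qquad N_q=x,\qquad N_g=g\sqrt x/Q . \tag{2.12}
$$

Solve (2.8) with the constant included, for example $v=c+\hat y^{-1}\bar\Pi u$. Every quantity is then a polynomial $Y[\phi,c]$. We define two operations on such polynomials. Both obey the Leibniz rule and commute with $\hat y^{\pm1}$, $\varpi$ and $\bar\varpi$.

- $\mathsf H$ replaces $\phi$ by the value of $\hat s\phi$ given in (2.9), and $\mathsf Hc=0$. For example, $\mathsf Hu=\Pi v-\mathcal Bu$.
- $\Delta$ extracts the term linear in $c$ at fixed $\phi$.

Put $\mathcal E=2q^+k'^-=xQ^2$. Along the perturbed solution the chain rule gives $\hat sY=\mathsf HY+\mathcal E\,c\,\partial Y/\partial c$. We take the part linear in $c$. On the left, $\hat s$ gives $\mathcal E$ on the phase and acts as $\mathsf H$ on the unperturbed fields in $\delta Y$. Hence

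$$
(\mathcal E+\mathsf H)\,\delta Y=\delta(\mathsf HY)+\mathcal E\,\Delta Y . \tag{2.13}
$$

Between $\langle hX|$ and $|0\rangle$ the outer $\mathsf H$ equals $P^2$, and $\mathcal E+P^2=Q^2$. Thus $\delta Y=x\Delta Y+\delta(\mathsf HY)/Q^2$. Iterating, we find

$$
\delta Y=x\sum_{r=0}^{n-1}\frac{\Delta\mathsf H^rY}{Q^{2r}}+\frac{\delta(\mathsf H^nY)}{Q^{2n}} . \tag{2.14}
$$

It remains to find the order of the last term. In the linearized equations (2.8) and (2.9), $Q$ appears only through $\hat s\to\mathcal E+\hat s$ acting on $\delta\phi$. In their Born series it therefore appears only in the propagators

$$
\big(\mathcal E+\hat s-\varpi\bar\varpi\,\hat y^{-1}\big)^{-1}\;\to\;\frac1{\mathcal E+l^2/y}=\frac{y}{(k'+l)^2}, \tag{2.15}
$$

where $l$ is the collinear momentum emitted between that line and the jet. So $\delta$ produces no positive power of $Q$, and the remainder in (2.14) is $O(Q^{-2n})$ in every graph. We arrive at the main result,

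$$
\boxed{\;O^j_\lambda=N_j\Big(1-\frac{P^2}{Q^2}\Big)\sum_{r=0}^\infty\frac{\Delta\,\mathsf H^{\,r}\mathcal J_\lambda}{Q^{2r}}\;} \tag{2.16}
$$

Each term follows from finitely many substitutions of (2.8) and (2.9).

For explicit work it is convenient to read (2.13) as $\delta=\Delta+[\delta,\mathsf H]/\mathcal E$, so that

$$
\delta=\sum_{r\ge0}\frac{\Delta_r}{(xQ^2)^r},\qquad \Delta_0=\Delta,\qquad \Delta_{r+1}=[\Delta_r,\mathsf H]. \tag{2.17}
$$

Each $\Delta_r$ obeys the Leibniz rule, and $\Delta_rc=0$ for $r\ge1$.

Now write $O_\lambda=\sum_rO_\lambda^{(r)}/Q^r$. The contribution of twist $\tau$ is $W^{(\tau)}/Q^{\tau-2}$, where

$$
W^{(\tau)}_{\lambda\lambda'}=\sum_j\sum_{r+r'=\tau-2}\big\langle O^{j(r)}_\lambda,O^{j(r')}_{\lambda'}\big\rangle . \tag{2.18}
$$

We take $m$ to be the light-front helicity. The brackets are then invariant under boosts along $z$, so they depend on $z$ and $\vec p_T$ but not on $Q$.

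The fields $\phi$ and the derivatives $\varpi,\bar\varpi$ have mass dimension one, and $\mathsf H$ raises the dimension by two. With $P^2$ replaced by $\mathsf H$, the operator $O^{(r)}$ has dimension $r+1$ and contains at most $r+1$ fields. For $r\ge1$, a term with a single field must carry a total transverse derivative, which vanishes by (2.1). All power corrections in this frame are therefore multi-parton correlations.

### D. Convergence

For hadronic matrix elements, (2.16) is a twist expansion in the usual term-by-term sense. More can be shown when $hX$ is any set of massless partons and the matrix elements are taken at tree level.

Fix the momentum fractions and transverse momenta of these partons, away from soft and collinear singularities. By (2.15), $\delta Y$ is a rational function of $Q^2$ that is bounded at infinity. Its poles are at $Q^2=\mu_l^2$, where

$$
\mu_l^2=P^2-\frac{l^2}{y}=2q^+(P-l)^-+\frac{\vec l_\perp^{\,2}}{y}. \tag{2.19}
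$$

Both $l$ and $P-l$ are sums of physical momenta. The first form gives $\mu_l^2\le P^2$, and the second gives $\mu_l^2\ge0$.

The series in $1/Q^2$ therefore converges for $Q^2>P^2$, and so does the expansion of $\sqrt x$. This is the whole physical region $x>0$, for any number of partons. The sum is the exact tree amplitude.

## III. Hadronic tensor for $e^++e^-\to h+{\rm jet}+X$

We treat jets of negative helicity. The others follow by reflection, Eq. (3.12).

### A. The multiple gluon scattering series

In the diagrams of [3] the hard chain is a single antiquark line, so only $u$ and $v$ are perturbed. Then $\delta v=c+\hat y^{-1}\bar\Pi\,\delta u$ and $(\mathcal E+\mathcal M)\delta u=\Pi\,\delta v$. Using $\Pi c=\mathcal Ac$, we can sum this series completely:

$$
\begin{gathered}
\delta u=\big(xQ^2+\mathcal M-\Pi\hat y^{-1}\bar\Pi\big)^{-1}(\mathcal Ac),\\
O_+=-x\,u^\dagger G\big(c+\hat y^{-1}\bar\Pi\,\delta u\big),\qquad O_0=\sqrt2\,xQ\,u^\dagger G\,\delta u,\qquad O_-=x\,v^\dagger G\,\delta u .
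\end{gathered} \tag{3.1}
$$

### B. Quark and antiquark jets

We now keep all chains. In (2.9) the field $v$ occurs only in the equations for $u$ and $\bar f$. Hence

$$
\Delta_1u=\mathcal Ac,\qquad \Delta_1\bar f=-u^\dagger\circ c,\qquad \Delta_1u^\dagger=\Delta_1f=0 . \tag{3.2}
$$

The constraints give $\Delta_1\mathcal A=\Delta_1v^\dagger=0$ and

$$
\begin{aligned}
\beta&\equiv\Delta_1\bar{\mathcal A}=-\hat y^{-1}(u^\dagger\circ c), &
V&\equiv\Delta_1v=\hat y^{-1}\big[\bar\Pi(\mathcal Ac)+\beta u\big],\\
\eta&\equiv\Delta_1e=\hat y^{-1}\big([\beta,f]+u^\dagger\circ\mathcal Ac\big),\quad &
\Lambda&\equiv\Delta_1\mathcal B=\hat y^{-1}(2\eta+\Pi\beta).
\end{aligned} \tag{3.3}
$$

Here we used $\Delta_1\bar e=\eta+\Pi\beta$, which follows from $e-\bar e=[\bar\Pi,\Pi]$.

At the next order we put $\mathsf D=\Delta_2$, so that $\mathsf D\phi=\Delta_1\mathsf H\phi-\mathsf H\Delta_1\phi$. This gives

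$$
\begin{aligned}
\mathsf Du&=\Pi V-\Lambda u-\mathcal M(\mathcal Ac),\\
\mathsf Du^\dagger&=u^\dagger\Lambda-v^\dagger\beta,\\
\mathsf Df&=\Pi\eta-v^\dagger\circ\mathcal Ac-[\Lambda,f],\\
\mathsf D\bar f&=\bar\Pi(\eta+\Pi\beta)+[\beta,\bar e]-u^\dagger\circ V-[\Lambda,\bar f]+\mathcal M(u^\dagger\circ c).
\end{aligned} \tag{3.4}
$$

The variations of the transverse currents are then

$$
\begin{aligned}
R_+&\equiv\mathsf D(u^\dagger Gv)=(\mathsf Du^\dagger)Gv+u^\dagger G\,\hat y^{-1}\big[\bar\Pi\,\mathsf Du+(\hat y^{-1}\mathsf D\bar f)\,u\big],\\
R_-&\equiv\mathsf D(v^\dagger Gu)=v^\dagger G\,\mathsf Du+\Big(\hat y^{-1}\big[\Pi\,\mathsf Du^\dagger-u^\dagger(\hat y^{-1}\mathsf Df)\big]\Big)Gu .
\end{aligned} \tag{3.5}
$$

For the longitudinal current, (2.10) gives $(\mathcal E+P^2)\,\delta(u^\dagger Gu)=-\delta(v^\dagger Gv)$, or

$$
\Delta_{r+1}(u^\dagger Gu)=-P^2\Delta_r(u^\dagger Gu)-\Delta_r(v^\dagger Gv). \tag{3.6}
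$$

Inserting these results in (2.12) and (2.17), we obtain all operators needed through twist 6:

$$
\begin{aligned}
O_+^{(0)}&=-u^\dagger Gc, & O_+^{(2)}&=P^2u^\dagger Gc-u^\dagger GV, & O_+^{(4)}&=-R_+,\\
O_0^{(1)}&=-\sqrt2\,v^\dagger Gc,\quad & O_0^{(3)}&=\sqrt2\,\big(P^2v^\dagger Gc-v^\dagger GV\big),\quad\\
O_-^{(2)}&=v^\dagger G\mathcal Ac, & O_-^{(4)}&=R_- .
\end{aligned} \tag{3.7}
$$

With $[r,r']\equiv\langle O_\lambda^{(r)},O_{\lambda'}^{(r')}\rangle$, the hadronic tensor through twist 6 is

$$
\begin{aligned}
W_{++}&=[0,0]+\frac{[0,2]+[2,0]}{Q^2}+\frac{[0,4]+[2,2]+[4,0]}{Q^4},\\
W_{+0}&=\frac{[0,1]}{Q}+\frac{[0,3]+[2,1]}{Q^3},\qquad
W_{00}=\frac{[1,1]}{Q^2}+\frac{[1,3]+[3,1]}{Q^4},\\
W_{+-}&=\frac{[0,2]}{Q^2}+\frac{[0,4]+[2,2]}{Q^4},\qquad
W_{0-}=\frac{[1,2]}{Q^3},\qquad W_{--}=\frac{[2,2]}{Q^4},
\end{aligned} \tag{3.8}
$$

with $W_{\lambda'\lambda}=W_{\lambda\lambda'}^\dagger$.

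For this jet helicity, $W_{0-}$ and $W_{--}$ vanish through twist 4. Twist 6 is the first order at which all elements are present. In the terms containing $\beta$ the boson can couple to a quark line other than that of the jet, so products of couplings of different flavors appear.

### C. Gluon jets

Here $\Delta\bar{\mathcal A}=T^A$ and $\Delta\phi=0$. The expressions (3.3) for $V,\eta,\Lambda$ and Eqs. (3.4) and (3.5) remain valid with $\beta=T^A$ and all explicit $c$ terms dropped. They now refer to $\Delta_0$ and to $\mathsf D=\Delta_1$, respectively. In particular, $V=\hat y^{-1}(T^Au)$. Including $N_g$, we obtain

$$
\begin{aligned}
O_+^{(1)}&=-g\,u^\dagger GV, & O_0^{(2)}&=-\sqrt2\,g\,v^\dagger GV,\\
O_+^{(3)}&=g\big(\tfrac12P^2u^\dagger GV-R_+\big),\qquad & O_-^{(3)}&=gR_- .
\end{aligned} \tag{3.9}
$$

The elements present through twist 6 are

$$
W_{++}=\frac{[1,1]}{Q^2}+\frac{[1,3]+[3,1]}{Q^4},\quad W_{+0}=\frac{[1,2]}{Q^3},\quad W_{00}=\frac{[2,2]}{Q^4},\quad W_{+-}=\frac{[1,3]}{Q^4}. \tag{3.10}
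$$

### D. Hadrons of arbitrary spin

The operators do not depend on the hadron, so its spin enters only through (2.4). We attach the transverse spin axes to the hadron–jet plane. The state $\vec\epsilon_\lambda\cdot\vec J|0\rangle$ has $J_z=\lambda$, so a rotation about $z$ gives

$$
W_{\lambda\lambda'}=e^{i(\lambda'-\lambda)\varphi}\,w_{\lambda\lambda'}(z,p_T,Q). \tag{3.11}
$$

The matrices $w_{\lambda\lambda'}$ contain $9N^2$ real structure functions, where $N=2S+1$. For spin 1 these are the 81 functions of [5,6].

Reflection in the same plane reverses the jet helicity, $j\to\bar j$, and the sign of $c_A$. It sends $\vec\epsilon_\lambda$ to $(-1)^\lambda\vec\epsilon_{-\lambda}$ and, up to a common phase, $|m\rangle$ to $(-1)^{S-m}|-m\rangle$. Thus

$$
\big[w^{\bar j}_{\lambda\lambda'}(c_A)\big]_{mm'}=(-1)^{\lambda-\lambda'+m-m'}\big[w^{j}_{-\lambda,-\lambda'}(-c_A)\big]_{-m,-m'} . \tag{3.12}
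$$

At twists 2 to 6, Eq. (3.8) contains $N^2$, $2N^2$, $4N^2$, $4N^2$ and $5N^2$ real combinations of correlators. For $S=0,\frac12,1$ the first two numbers are $1,4,9$ and $2,8,18$, as in [3]. For spin 3/2 the sequence is $16,32,64,64,80$.

The brackets (2.4) form a Gram matrix, so positivity arguments of the kind used in [21] relate different twists. Take a quark jet of negative helicity and any hadron spin state. Project $O_+^{(0)}$ out of $O_0^{(1)}$ and $O_-^{(2)}$, and apply the Cauchy–Schwarz inequality. The result is

$$
\big|w^{(2)}_{++}w^{(5)}_{0-}-w^{(3)*}_{+0}w^{(4)}_{+-}\big|^2\le\big(w^{(2)}_{++}w^{(4)}_{00}-|w^{(3)}_{+0}|^2\big)\big(w^{(2)}_{++}w^{(6)}_{--}-|w^{(4)}_{+-}|^2\big), \tag{3.13}
$$

with both factors on the right non-negative. This holds for the correlators before any renormalization subtraction.

## IV. Cross section, azimuthal asymmetries and polarizations

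### A. The cross section

We insert $d^1_{\pm1,\kappa}=(1\pm\kappa\cos\theta)/2$ and $d^1_{0\kappa}=\kappa\sin\theta/\sqrt2$ in (2.3). With $w$ summed over the observed jets,

$$
\Sigma=F_0+\big(e^{-i\varphi}F_1+e^{-2i\varphi}F_2+{\rm h.c.}\big), \tag{4.1}
$$

$$
\begin{aligned}
F_0&=c_1^e\Big[\frac{1+\cos^2\theta}{2}(w_{++}+w_{--})+\sin^2\theta\;w_{00}\Big]-c_3^e\cos\theta\,(w_{++}-w_{--}),\\
F_1&=\frac{\sin\theta}{\sqrt2}\big[c_1^e\cos\theta\,(w_{+0}-w_{0-})-c_3^e\,(w_{+0}+w_{0-})\big],\\
F_2&=\tfrac12c_1^e\sin^2\theta\;w_{+-}.
\end{aligned} \tag{4.2}
$$

By (2.16), $O_\pm/N_j$ is even in $Q$ and $O_0/N_j$ is odd, while $N_j^2$ is even. Hence, for any spin and to all orders, **$F_0$ and $F_2$ contain only even twists, and $F_1$ contains only odd twists.**

The rule also holds in the frame of [3,6], where the hadron defines the axis. There are three changes to consider.

1. The axis is rotated by $\vartheta=\arctan(p_T/p_z)$. Since $E_h,\,p_z=\frac12[zQ\pm(M^2+p_T^2)/(zQ)]$, the series for $\vartheta$ is odd in $1/Q$. The identity $d^1_{\lambda\lambda'}(-\vartheta)=(-1)^{\lambda-\lambda'}d^1_{\lambda\lambda'}(\vartheta)$ then preserves the rule.
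2. The variables become $2E_h/Q$ and $|\vec k'_\perp|=\frac12xQ\sin\vartheta$. These and their Jacobian are even series.
3. Light-front helicity is rotated into ordinary helicity by an angle $\zeta$, with $\tan(\zeta/2)=M\tan(\vartheta/2)/(E_h+|\vec p\,|)$. This is also an even series.

The pattern observed through twist 4 in [6] therefore holds at every twist.

### B. Azimuthal asymmetries

For an unpolarized hadron, $\langle\cos n\varphi\rangle+i\langle\sin n\varphi\rangle={\rm Tr}F_n/{\rm Tr}F_0$. With traces understood,

$$
\begin{aligned}
\langle e^{i\varphi}\rangle&=\frac{F_1^{(3)}}{QF_0^{(2)}}+\frac{F_1^{(5)}F_0^{(2)}-F_1^{(3)}F_0^{(4)}}{Q^3\,\big(F_0^{(2)}\big)^2}+O(Q^{-5}),\\
\langle e^{2i\varphi}\rangle&=\frac{F_2^{(4)}}{Q^2F_0^{(2)}}+\frac{F_2^{(6)}F_0^{(2)}-F_2^{(4)}F_0^{(4)}}{Q^4\,\big(F_0^{(2)}\big)^2}+O(Q^{-6}).
\end{aligned} \tag{4.3}
$$

All coefficients are given by (3.7)–(3.12).

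Twist 5 can also be isolated. At the $Z$ pole the $\theta$ dependence of $F_1$ separates $w_{+0}$ from $w_{0-}$. For an antiquark jet of known flavor, summed over its helicity, consider

$$
\mathcal R={\rm Tr}\big[g_L^2\,w_{+0}+g_R^2\,w_{0-}^\dagger\big]. \tag{4.4}
$$

At twist 3, Eqs. (3.7) and (3.12) give ${\rm Tr}\,w_{+0}=g_R^2a/Q$ and ${\rm Tr}\,w_{0-}^\dagger=-g_L^2a/Q$, with the same function $a$. These terms cancel, and twist 4 is absent, so $\mathcal R$ starts at twist 5. The gluon series (3.1) contributes

$$
\mathcal R=-\frac{\sqrt2\,(g_R^4-g_L^4)}{Q^3}\,{\rm Tr}\,\langle v^\dagger\mathcal Ac,\,v^\dagger c\rangle+O(Q^{-5}). \tag{4.5}
$$

The only other contribution at this order comes from the term $\beta u$ in $V$.

### C. Polarizations

The spin density matrix of the hadron is $\Sigma/{\rm Tr}\,\Sigma$. Let $T_{LK}$, with $L\le2S$, be the spherical spin tensors. All their azimuthal moments follow from

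$$
\langle e^{in\varphi}\,T_{LK}\rangle=\frac{{\rm Tr}(F_nT_{LK})}{{\rm Tr}F_0},\qquad F_{-n}=F_n^\dagger . \tag{4.6}
$$

For every rank $L$, the moments with $|n|=0,1,2$ start no earlier than twists $2,3,4$, respectively. They proceed in steps of $1/Q^2$. The cases $L=1$ and $L=2$ are the vector and tensor polarizations of [3].

### D. Comparison with known results

*Twist 3.* In [3] the vector part of the quark correlator is proportional to $p^\mu D_1+k_\perp'^\mu D^\perp$, with $|\vec k'_\perp|=p_T/z$, and the axial part defines $\Delta D^\perp$. We normalize $D_1$ as a density in $dz\,d^2p_T$. At $\varphi=0$, Eq. (2.6) gives

$$
{\rm Tr}\langle u^\dagger c,u^\dagger c\rangle=D_1,\qquad {\rm Tr}\langle u^\dagger c,v^\dagger c\rangle=\frac{p_T}{z^2}\big(zD_1+D^\perp-i\Delta D^\perp\big),
$$

where the sign of $\Delta D^\perp$ is a convention for $\epsilon_\perp$. Equation (4.1) becomes

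$$
\tfrac12{\rm Tr}\,\Sigma=T_0D_1-\frac{2p_T\sin\theta}{z^2Q}\Big[T_2\,(zD_1+D^\perp)\cos\varphi-T_3\,\Delta D^\perp\sin\varphi\Big]. \tag{4.7}
$$

Here $T_0=\frac12c_1^qc_1^e(1+\cos^2\theta)+c_3^qc_3^e\cos\theta$, $T_2=-dT_0/d\cos\theta$ and $T_3=c_1^qc_3^e+c_3^qc_1^e\cos\theta$.

The electron–hadron angle obeys $\cos\theta_h\simeq\cos\theta+2p_T\sin\theta\cos\varphi/(zQ)$. The $zD_1$ term thus converts $T_0(\theta)$ into $T_0(\theta_h)$, and (4.7) is the result of [3].

*Twist 4.* Along the hadron axis, the leading longitudinal operator is $-\sqrt2\,(v^\dagger-p_Tu^\dagger/z)Gc/Q$. Its square is fixed by the minus component of the quark correlator, which defines $D_3$ in [6,8]. For photon exchange it gives $8M^2D_3\sin^2\theta/(z^2Q^2)$ alongside $(1+\cos^2\theta)D_1$, in agreement with [8]. We have not translated the other twist-4 terms into the basis of [6].

*All twists.* Let $hX$ be a quark with momentum fraction $z$ and transverse momentum $k=k^1+ik^2$, together with a gluon with $\bar z=1-z$ and $-k$. Then $P^2=|k|^2/(z\bar z)$. We set $G=1$.

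For the gluon, the constraints give $\mathcal B=-(k\mathcal A+k^*\bar{\mathcal A})/\bar z$. The equation for $u^\dagger$ is $P^2u^\dagger=-v^\dagger\bar{\mathcal A}+u^\dagger\mathcal B$, so the two-parton matrix element of $u^\dagger$ equals that of $-u^\dagger(\bar{\mathcal A}/k+z\mathcal A/k^*)$. Since the gluon is on shell, (3.1) gives $\delta u=\mathcal Ac/\mathcal E$.

In units of $u^\dagger\bar{\mathcal A}c$ and $u^\dagger\mathcal Ac$, the two gluon helicities give

$$
(O_+,O_0,O_-)=\frac xk\,(1,0,0)\quad\text{and}\quad\frac z{k^*}\,\big(1,\sqrt2\,t,t^2\big),\qquad t=\frac{k^*}{zQ}. \tag{4.8}
$$

These describe a boson polarized exactly along the jet axis and along the quark, respectively.

The quark energy fraction is $x_q=z(1+|t|^2)=1-\bar zx$. The squared unit, summed over colors, is $4zg^2C_FN_c$. With the gluon phase space, (2.4) gives

$$
\sum_\lambda w_{\lambda\lambda}=\frac{\alpha_sC_F}{2\pi^2}\,\frac{x_q^2+x^2}{\bar z\,|k|^2}.
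$$

Changing variables with $dx_q\,dx=x(1-x)\,dz\,d|k|^2/|k|^2$, we obtain

$$
\frac1{\sigma_0}\frac{d\sigma}{dx_q\,dx}=\frac{\alpha_sC_F}{2\pi}\,\frac{x_q^2+x^2}{(1-x_q)(1-x)} . \tag{4.9}
$$

This is the exact three-jet distribution [22]. It requires twist 6, and its angular dependence requires twist 5. The same state saturates (3.13), because only two independent helicity amplitudes are involved.

Finally, take a gluon jet and a quark–antiquark pair with the same momenta. In units of $u^\dagger T^Au$, the linearized equations give $\delta(u^\dagger u)=-k^*/(z\bar z\mathcal E)$ and

$$
(\delta\mathcal J_+,\delta\mathcal J_0,\delta\mathcal J_-)=-\frac{(1,\sqrt2\,t,t^2)}{\bar z\,x}. \tag{4.10}
$$

Now $x$ is the gluon energy fraction, with $1-x_q=\bar zx$ and $1-x_{\bar q}=zx$. The same steps give the term $x_q^2/[(1-x_q)(1-x_{\bar q})]$ of the three-jet distribution, and the opposite gluon helicity gives the $x_{\bar q}^2$ term.

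## V. Summary and outlook

Equation (2.16) gives the tree-level collinear expansion of $e^++e^-\to h+{\rm jet}+X$ at every twist, for every jet species and hadron spin. It extends the twist-3 result of [3] and the twist-4 result of [6], both obtained for $S\le1$. The twist-5 and twist-6 terms are given explicitly in (3.7)–(3.10). The formula also yields an all-order selection rule for the azimuthal harmonics, a bound linking twists 2 to 6, and an observable that starts at twist 5.

These results concern the tree-level hard part and do not constitute a factorization theorem. As in [3,6], the hadronic correlators are assumed to exist. Their ultraviolet, rapidity and endpoint divergences are not treated, and convergence of the series is proved only for tree-level partonic states. A comparison with measured jets will also require the soft radiation that enters the definition of the jet axis.

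The derivation uses only that a single parton moves in the jet direction. It therefore applies unchanged when several hadrons are observed on the opposite side. We expect that it can also be carried over to jet production in deep inelastic scattering.

## References

1. R. K. Ellis, W. Furmanski and R. Petronzio, Nucl. Phys. B **207**, 1 (1982); B **212**, 29 (1983); J.-W. Qiu, Phys. Rev. D **42**, 30 (1990).
2. Z.-t. Liang and X.-N. Wang, Phys. Rev. D **75**, 094002 (2007).
3. S.-y. Wei, K.-b. Chen, Y.-k. Song and Z.-t. Liang, arXiv:1410.4314.
4. D. Boer, R. Jakob and P. J. Mulders, arXiv:hep-ph/9702281.
5. K.-b. Chen, W.-h. Yang, S.-y. Wei and Z.-t. Liang, arXiv:1605.07790.
6. W.-h. Yang, K.-b. Chen and Z.-t. Liang, Phys. Rev. D **96**, 054016 (2017), arXiv:1707.00402.
7. W. Yang, Eur. Phys. J. C **82**, 741 (2022).
8. J. Zhao, Y. Deng, T. Liu and W. Yang, arXiv:2602.15331.
9. J. Zhao, Z. Zhang, Z.-t. Liang, T. Liu and Y.-j. Zhou, arXiv:2206.11742.
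10. A. Vladimirov, V. Moos and I. Scimemi, arXiv:2109.09771.
11. I. Balitsky and A. Tarasov, arXiv:1706.01415; arXiv:1712.09389.
12. I. Balitsky and A. Prokudin, arXiv:2601.18882.
13. M. Beneke, A. V. Rusov and M. Stillger, arXiv:2607.01413.
14. A. Vladimirov, JHEP **12** (2023) 008; S. Piloñeta and A. Vladimirov, arXiv:2510.14496.
15. D. G. Boulware and L. S. Brown, Phys. Rev. **172**, 1628 (1968); F. A. Berends and W. T. Giele, Nucl. Phys. B **306**, 759 (1988).
16. G. A. Chirilli, arXiv:1807.11435.
17. J. B. Kogut and D. E. Soper, Phys. Rev. D **1**, 2901 (1970).
18. J. D. Bjorken, Phys. Rev. **148**, 1467 (1966); K. Johnson and F. E. Low, Prog. Theor. Phys. Suppl. **37**, 74 (1966); R. Kundu, arXiv:hep-ph/9910266, Appendix B.
19. J. C. Collins and D. E. Soper, Nucl. Phys. B **194**, 445 (1982).
20. A. V. Belitsky, X. Ji and F. Yuan, Nucl. Phys. B **656**, 165 (2003).
21. A. Bacchetta, M. Boglione, A. Henneman and P. J. Mulders, arXiv:hep-ph/9912490; J. Soffer and O. V. Teryaev, arXiv:hep-ph/0005132.
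22. J. Ellis, M. K. Gaillard and G. G. Ross, Nucl. Phys. B **111**, 253 (1976).
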